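\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title[Bochner's problem without an eigenvalue]{Bochner's problem without an
eigenvalue: algebraic sequences of Heine--Stieltjes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

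\begin{abstract}
We determine the polynomial sequences that can be defined by equations
$py''+qy'+r_ny=0$, where $p$ and $q$ are arbitrary polynomials and $r_n$ is an
arbitrary algebraic function of the degree $n$. If almost every degree occurs,
then the sequence is obtained from one of Bochner's five families by a
first-order substitution of bounded degree. Neither an eigenvalue problem nor
orthogonality is assumed. If $q$ is also allowed to vary linearly with $n$, the
irreducible equations fall into four explicit families, two of which are in
general not equivalent to a classical equation. The proofs rest on an
algebraicity theorem for an integral transform of the generic solution.
\end{abstract}

\maketitle

\section{INTRODUCTION AND STATEMENT OF RESULTS}

Let $p\neq0$ and $q$ be complex polynomials. Heine \cite{He} asked for which
polynomials $r$ the equation
\begin{equation}\label{eq:heine}
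p(x)y''+q(x)y'+r(x)y=0
\end{equation}
has a polynomial solution of a given degree $n$. For generic $p$ and $q$ of
degrees $m+2$ and $m+1$ there are $\binom{n+m}{n}$ such $r$, called Van Vleck
polynomials \cite{Sh,Sz}. When $m=0$ there is only one. It is given by a formula
in $n$, and the solutions are the Jacobi polynomials. When $m>0$ the number of
choices grows with $n$, and it is not clear whether they can ever be made so as
to produce a comparable sequence.

The classical result in this direction concerns eigenvalue problems.

\begin{thm}[Bochner \cite{Bo}]
If a second-order differential operator has a polynomial eigenfunction of every
degree, then up to an affine change of variable these can be taken to be the
Hermite, Laguerre, Jacobi or Bessel polynomials, or the monomials $x^n$.
\end{thm}

\noindent We call these sequences, in any affine variable, the \emph{Bochner
families}. G\'omez-Ullate, Kamran and Milson \cite{GKM} asked whether polynomial
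sequences can be defined by \eqref{eq:heine} with $m>0$. They found the first
exceptional orthogonal polynomials in this way, by allowing the degree $0$ to be
missing. Families with more missing degrees followed \cite{Qu,OS}.
Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM} then proved that every
exceptional orthogonal polynomial system is a Darboux transform of a classical
one.

All of this work is about eigenvalue problems. In terms of \eqref{eq:heine}, the
polynomial $r$ is required to move along a \emph{straight line} $r_0-\lambda s$.
Here we answer the question of \cite{GKM} when the line is replaced by an
arbitrary algebraic curve. It is convenient to let $q$ vary as well, so we fix
polynomials $p\neq0$, $q_0$, $q_1$ and consider
\begin{equation}\label{eq:main}
p(x)y''+\bigl(q_0(x)+nq_1(x)\bigr)y'+r(x)y=0 .
\end{equation}

\begin{definition}
Let $Z$ be an irreducible algebraic curve in the space of pairs $(n,r)$, where
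$n\in\C$ and $r$ is a polynomial of bounded degree. We call $Z$ a \emph{Bochner
curve} if, for a set of positive integers $n$ of natural density one, there is a
point $(n,r)\in Z$ at which \eqref{eq:main} has a polynomial solution of degree
$n$.
\end{definition}

\noindent For example, $Z$ may be the graph of any rational function
$n\mapsto r_n$. Let $K$ be the function field of $Z$, let $\kk$ be its algebraic
closure, and let $\nu\in K$ be the coordinate $n$. The \emph{generic operator}
of $Z$ is
\[
L=pD^2+(q_0+\nu q_1)D+r,\qquad D=d/dx,\quad r\in K[x].
\]
Our first result concerns Heine's equation \eqref{eq:heine}.

\begin{thm}\label{thm:heine}
Let $q_1=0$ and let $Z$ be a Bochner curve. Then there are a Bochner family
$\{P_n\}$, whose parameters do not depend on $n$, an integer $e$, and functions
$f,g\in\kk(x)$ with the following property. For all large $n$, every polynomial
solution of degree $n$ at a point $(n,r)\in Z$ is a constant multiple of
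\[
f\,P_{n-e}+g\,P_{n-e}',
\]
where the coefficients of $f$ and $g$ are evaluated at that point.
\end{thm}

\noindent Thus the number of singular points may be arbitrary, but all except
at most two of the finite ones must be apparent. In the classical setting this
gives the following.

\begin{cor}\label{cor:heine}
Let $p$ have simple zeros $a_1,\dots,a_{m+2}$, let $q_1=0$, and let
$q_0/p=\sum_j\alpha_j/(x-a_j)$. If fewer than $m$ of the $\alpha_j$ are
integers, then there is no Bochner curve. If $m$ of them are non-positive
integers, then there is one.
\end{cor}

\noindent In particular, no algebraic function of $n$ selects a Lam\'e
polynomial of almost every degree, whatever the position of the singular points.

When $q_1\neq0$, further families appear. Call two second-order equations over
$\kk(x)$ \emph{equivalent} if a substitution $y\mapsto fy+gy'$ with
$f,g\in\kk(x)$ maps the solutions of one bijectively onto those of the other.
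Consider the expressions
\begin{align}
&\ell^N\,{}_2F_1\bigl(-N,\beta;\gamma;\sigma/\ell\bigr),
 &&\deg\sigma\le1,\tag{J}\\
&\ell^N\,{}_2F_0\bigl(-N,\beta;\sigma/\ell\bigr),
 &&\deg\sigma\le1,\tag{L}\\
&\ell^N\,{}_2F_1\bigl(-\tfrac N2,\tfrac{1-N}2;\gamma;\sigma/\ell^2\bigr),
 &&\deg\sigma\le2,\tag{G}\\
&\ell^N\,{}_2F_0\bigl(-\tfrac N2,\tfrac{1-N}2;\sigma/\ell^2\bigr),
 &&\deg\sigma\le2,\tag{H}
\end{align}
where $\ell\ne0$ and $\sigma$ are polynomials in $x$ and $\deg\ell\le1$. Each
is a polynomial when $N$ is a positive integer. Each satisfies a second-order
equation, obtained from that of ${}_2F_1$ or ${}_2F_0$ by the indicated change
of variables.

\begin{thm}\label{thm:main}
Let $Z$ be a Bochner curve. Then either $L$ is a product of first-order
operators over $\kk(x)$, or $Ly=0$ is equivalent to the equation of one of
{\rm(J)}, {\rm(L)}, {\rm(G)}, {\rm(H)}, with $N\in\nu+\Z$, $\beta,\gamma\in\kk$
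and $\ell,\sigma\in\kk[x]$.
\end{thm}

\noindent\textbf{Remark 1.}
All four families occur. For generic complex $\ell,\sigma,\beta,\gamma$ and
$N=n$, their equations have the form \eqref{eq:main} and have a polynomial
solution of every degree. The families (J) and (L) contain the Jacobi, Laguerre
and Bessel polynomials, also with parameters that vary linearly with $n$. For
constant $\sigma$, (G) and (H) are the Gegenbauer and Hermite polynomials. For
generic $\sigma$, however, (G) has four non-apparent singular points and (H) has
two irregular ones. Neither is then equivalent to a classical equation.

\smallskip
\noindent\textbf{Remark 2.}
Density one cannot be replaced by density $2/3$. The equation
\[
(x^3-1)y''+cx^2y'-n(n-1+c)xy=0
\]
has a polynomial solution of degree $n$ for all large $n\equiv0,1\pmod 3$. For
$c\notin3\Z$ it has three finite non-apparent singular points.

\smallskip
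\noindent\textbf{Remark 3.}
The closest earlier result is \cite{GGM}, which treats a line, with $q_1=0$ and
finitely many missing degrees. Its proof uses the subspace invariant under a
single operator, for which there is no substitute on a curve. We do not use that
result. Bochner's theorem has also been extended to eigenvalue problems of higher
order under a three-term recurrence \cite{CS}. Degree-dependent second-order
equations have been classified for orthogonal polynomials on the circle
\cite{BM}, and exceptional solutions of generalized eigenvalue problems are
constructed in \cite{LT}. We assume neither a recurrence nor orthogonality. On
the other hand, we do not treat singular points that move with $n$, or a
nonlinear dependence of $q$ on $n$. When $q_1\ne0$ we do not analyse further the
operators that factor, which are solvable by quadratures.

\smallskip
The idea of the proof is as follows. The operator $L$ has a formal solution
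$\sum c_kx^{\nu-k}$. Since this series terminates at almost every integer value
of $\nu$, the coefficient $c_k$ is almost divisible by
$\nu(\nu-1)\cdots(\nu-k+1)$. Carrying out the division amounts to an Euler or
Laplace transform. In Section \ref{sec:transform} we show that the transformed
series has an algebraic logarithmic derivative. The determinant argument used
there is modelled on the rationality criteria of Borel, P\'olya and Dwork
\cite{Dw}. It follows that $L$ is the transform of a rank-one connection on an
algebraic curve. In Section \ref{sec:main}, Katz's theory of such transforms
\cite{Ka} reduces the possibilities to the four listed above. Section
\ref{sec:arith} prepares the ground, and Theorem \ref{thm:heine} is deduced in
Section \ref{sec:heine}.

\section{ARITHMETIC PROPERTIES OF BOCHNER CURVES}\label{sec:arith}

Fix a Bochner curve. Let $B$ be its smooth projective model, $g_B$ its genus,
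and $\delta$ the degree of $\nu\colon B\to\bP^1$. The poles of $\nu$ are the
\emph{infinite} points of $B$, and the other points are \emph{finite}. Let
$\cH_j\subset K$ be the space of functions whose poles are bounded by those of
$\nu^j$. We write $L_t$ for the specialization of $L$ at $t\in B$.

\begin{lem}\label{lem:hilbert}
There is a set $\cN$ of positive integers of density one such that, for
$n\in\cN$, the fibre $\nu^{-1}(n)$ consists of $\delta$ distinct points $t$, and
each $L_t$ has a polynomial solution of degree $n$.
\end{lem}
\begin{proof}
Let $k_0$ be a finitely generated field over which all the data are defined. By
Hilbert's irreducibility theorem, for all integers $n$ outside a set of density
zero, the points of $\nu^{-1}(n)$ are distinct and conjugate over $k_0$. For
number fields this is in \cite[Ch.~3]{Se}. The general case follows by
specializing an equation of $B$ to an absolutely irreducible one over a number
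field. The existence of a solution of degree $n$ is preserved by conjugation.
\end{proof}

\begin{lem}\label{lem:bound}
The coefficients of $r$ belong to $\cH_2$.
\end{lem}
\begin{proof}
Let $c\in K$ be a coefficient of $r$, and let $s_j\in\C(\nu)$ be the $j$th
elementary symmetric function of its $\delta$ conjugates. It suffices to show
that $s_j$ is a polynomial of degree at most $2j$. At a point over $n\in\cN$ we
have
\begin{equation}\label{eq:r}
r=-p\,\frac{y''}{y'}\,\frac{y'}{y}-(q_0+nq_1)\frac{y'}{y},\qquad\deg y=n .
\end{equation}

For any polynomial $u\ne0$, the area integral of $|u'/u|$ over the unit disc is
at most $2\pi\deg u$. Hence $|y'/y|$ and $|y''/y'|$ are both at most $8n$ on a
subset of area $\pi/2$. On that subset $r=O(n^2)$. Since $\deg r$ is bounded,
its coefficients are $O(n^2)$, and so $s_j(n)=O(n^{2j})$.

Suppose that $s_j$ has a pole $n_0\in\C$. By Cassels' theorem \cite{Ca}, a
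finitely generated field embeds in some $\Q_l$ in such a way that a prescribed
element lands in $\Z_l$. Apply this to $n_0$ and a field of definition of $s_j$,
and extend the resulting absolute value to $\C$. The Gauss norm on $\C[x]$ is
multiplicative and satisfies $\|u'\|\le\|u\|$. So \eqref{eq:r} gives
$\|r\|\le\max(\|p\|,\|q_0\|,\|q_1\|)$, and $s_j$ is $l$-adically bounded on
$\cN$. But a set of density one is dense in $\Z_l$, so $\cN$ accumulates at
$n_0$. This is a contradiction.
\end{proof}

By the \emph{exponents} of $L$ at a point we mean the roots in $\kk$ of its
indicial polynomial. There are two at an ordinary or regular singular point, and
their sum is an affine function of $\nu$. There is at most one at an irregular
point. At $x=\infty$ we use the exponents of $x^\nu y(1/x)$ at $0$, so that $0$
is an exponent at $\infty$. If $L$ is Fuchsian, with exponents $m_a,m_a'$ at
$a$, then the Fuchs relation reads
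\begin{equation}\label{eq:fuchs}
\sum_{a\in\bP^1}(m_a+m_a'-1)=2\nu-2 .
\end{equation}
Reducibility will always refer to factorization over $\kk(x)$.

\begin{lem}\label{lem:types}
At every finite point $a$, at least one of the following holds.
\begin{itemize}
\item[(a)] Some non-negative integer $e$ is an exponent.
\item[(b)] The exponents are $(\nu+i)/2$ and $(\nu+j)/2$, with integers $i,j$ of
opposite parity.
\item[(c)] $L$ has a solution $(x-a)^{\nu-e}\pi(x)$ with $e\in\Z$, $\pi\in K[x]$
and $\pi(a)\ne0$.
\end{itemize}
If $L$ is irreducible, then {\rm(c)} does not occur and at most one point is of
type {\rm(b)}.
\end{lem}
\begin{proof}
Fix a branch of $B$ over large real $n$. The exponents become Puiseux series in
$1/n$. For large $n\in\cN$, let $y_n$ be a solution of degree $n$ on this
branch. Then $\ord_ay_n$ is an integer in $[0,n]$ and is the value of an
exponent. Call an exponent $m(n)$ \emph{active} if it equals $\ord_ay_n$ on a
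set of positive upper density.

An active exponent has real coefficients and is $O(n)$, so $m''(n)\to0$. A set of
positive upper density contains infinitely many triples of bounded diameter. The
second divided differences of $m$ on these triples are rational numbers with
bounded denominators, and they tend to $0$. So they eventually vanish, and
$m''=0$. Thus $m$ is affine, with rational coefficients and with slope in
$[0,1]$. It is an integer on one residue class modulo the denominator of the
slope.

If an active exponent has slope $0$, we have (a). If it has slope $1$, then
$y_n=(x-a)^{n-e}\pi_n$ with $\deg\pi_n=e$ and $\pi_n(a)\neq0$ for infinitely
many $n$. The equation for $\pi_n$ is the specialization of a linear system over
$K$, which gives (c). Otherwise two proper residue classes cover a set of density
one. They are then the even and the odd integers, and we have (b).

In case (c), $L$ has a first-order right factor. Suppose that $a$ and $b$ are both
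of type (b). Then for even $n$, $y_n$ is $(x-a)^{n/2+e_a}(x-b)^{n/2+e_b}$ times
a polynomial of bounded degree, with fixed $e_a,e_b$. As before, this gives a
first-order right factor.
\end{proof}

The point $\infty$ is of type (a). A \emph{base point} is a point $a\in\bP^1$ of
type (a) that is either irregular, or has exponents $e$ and $e+\theta$ with
$\theta\notin\Z$. Here $\theta$ is an affine function of $\nu$. At a base point,
all polynomial solutions with $n$ large vanish to order at least $e$.

We move a finite base point to $\infty$ by replacing $y$ with $x^\nu y(a+1/x)$,
clearing denominators, and renaming $\nu-e$ as $\nu$. The new operator has the
same shape as $L$. Its second-order coefficient is independent of $\nu$, its
first-order coefficient is affine in $\nu$, and Lemma \ref{lem:bound} still
holds. Lemma \ref{lem:hilbert} holds with ``a polynomial solution of degree
$n$'' replaced by ``a nonzero polynomial solution of degree at most $n$''.

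With the base point at $\infty$, write
\[
Lx^j=\sum_{i=0}^d\Lambda_i(j)\,x^{j+\mu-i},\qquad \Lambda_0\ne0,\quad d\ge1 .
\]
Since $\Lambda_0(\nu)=0$, we can write $\Lambda_0(\nu-k)=-k\,\Theta(k)$. After
multiplying $L$ by a complex constant, there are two cases.
\begin{itemize}
\item \emph{Regular case:} $\Theta(k)=\theta-k$, with $\theta\notin\Z$.
\item \emph{Irregular case:} $\Theta$ is a nonzero affine function of $\nu$,
independent of $k$.
\end{itemize}

\section{THE TRANSFORM OF THE GENERIC SOLUTION}\label{sec:transform}

Throughout this section the base point is at $\infty$. Put
$\fall{\nu}{k}=\nu(\nu-1)\cdots(\nu-k+1)$. The operator $L$ has a formal
solution $Y=\sum_{k\ge0}c_kx^{\nu-k}$, with $c_0=1$ and
\begin{equation}\label{eq:c}
k\,\Theta(k)\,c_k=\sum_{i=1}^d\Lambda_i(\nu-k+i)\,c_{k-i}.
\end{equation}
Terms with negative index are zero. Define
\[
b_k=\Theta(1)\cdots\Theta(k)\,c_k,\qquad a_k=b_k/\fall{\nu}{k},\qquad
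A=\sum_{k\ge0}a_k\xi^k\in K[[\xi]],
\]
and let $\partial=\xi\,d/d\xi$. For the Laguerre equation, for instance,
$A=(1+\xi)^{\nu+\alpha}$. The aim of this section is the following result.

\begin{thm}\label{thm:alg}
The series $v=\partial A/A$ is algebraic over $K(\xi)$.
\end{thm}

We first control $A$ at the finite points of $B$, and then at the infinite
points.

\begin{lem}\label{lem:finite}
At the finite points of $B$, the poles of $a_0,\dots,a_{T-1}$ are bounded by an
effective divisor $E_T$ with $\deg E_T=o(T)$.
\end{lem}
\begin{proof}
By \eqref{eq:c},
\begin{equation}\label{eq:b}
k\,b_k=\sum_{i=1}^d\Lambda_i(\nu-k+i)\,\Theta(k-1)\cdots\Theta(k-i+1)\,b_{k-i}.
\end{equation}
So every $b_k$ is regular at the finite points, by Lemma \ref{lem:bound}.

Let $t$ lie over $n\in\cN$. We claim that $b_k(t)=0$ for $k>n$. Let
$\sum_{k=k_0}^n\gamma_kx^{n-k}$ be a polynomial solution of $L_t$, with
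$\gamma_{k_0}\ne0$. The $\gamma_k$ satisfy \eqref{eq:c} at $t$, so either
$k_0=0$ or $\Theta(k_0)$ vanishes at $t$. In both cases, for $k>k_0$, the terms
of \eqref{eq:b} with $k-i<k_0$ vanish at $t$. What remains of \eqref{eq:b}
determines all later $b_k(t)$ from $b_{k_0}(t)$. It is also satisfied by the
sequence $\gamma_k\,\Theta(k_0+1)\cdots\Theta(k)$. Hence the $b_k(t)$ with
$k\ge k_0$ are proportional to this sequence, and the claim follows.

For $k>n$, the function $\fall\nu k$ has a simple zero at $t$, and this zero is
cancelled by $b_k$. We may therefore take for $E_T$ the sum of the fibres of
$\nu$ over the integers $0\le n<T$ that are not in $\cN$.
\end{proof}

Put $\hbar=1/\nu$. Divide \eqref{eq:b} by $\fall\nu k$ and multiply by
$\hbar^{d+1}(\nu-k+1)\cdots(\nu-k+d)$. The result is a differential equation
\begin{equation}\label{eq:hatL}
\sum_{i=0}^d\xi^i\,G_i(\hbar\partial)\,A=0 ,
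\end{equation}
where
\begin{align*}
G_0(X)&=X\prod_{l=1}^d(1-X+l\hbar),\\
G_i(\hbar j)&=-\hbar^2\Lambda_i(\nu-j)\prod_{l=1}^{i-1}\hbar\,\Theta(j+l)
\prod_{l=1}^{d-i}\hbar(\nu-j+l),\qquad i\ge1 .
\end{align*}
By Lemma \ref{lem:bound}, the $G_i$ are polynomials of degree at most $d+1$
whose coefficients are regular at the infinite points of $B$. Equation
\eqref{eq:hatL} has a regular singularity at $\xi=0$, with exponents
$0,\nu+1,\dots,\nu+d$.

\begin{lem}\label{lem:infinite}
Let $\tau$ be a local parameter at an infinite point of $B$. Then $w=\hbar v$
belongs to $\xi\,\C[[\tau,\xi]]$. Write $w=\sum_jw_j(\xi)\tau^j$. Then $w_0$ is
algebraic over $\C(\xi)$. On the smooth projective curve $\Sigma$ with function
field $\bF=\C(\xi,w_0)$ there is an effective divisor $\Delta$ such that
$w_j\in H^0(\Sigma,(j+1)\Delta)$ for all $j$.
\end{lem}
\begin{proof}
Dividing \eqref{eq:hatL} by $A$ gives
\begin{equation}\label{eq:riccati}
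\sum_{i=0}^d\xi^i\,G_i(w+\hbar\partial)\,1=0 .
\end{equation}
In the coefficient of $\xi^k$ in this equation, the coefficient of $\xi^k$ in $w$
is multiplied by $\prod_l(1-k\hbar+l\hbar)$. This is a unit of $\C[[\tau]]$. The
other terms are polynomials over $\C[[\tau]]$ in the earlier coefficients of $w$.
This proves the first assertion.

Modulo $\tau$, \eqref{eq:riccati} is a polynomial equation $\chi(\xi,w_0)=0$
with $\chi(0,X)=X(1-X)^d$. Hence $w_0$ is algebraic, and
$\chi_X(\xi,w_0)\ne0$. For $j\ge1$, the coefficient of $\tau^j$ in
\eqref{eq:riccati} expresses $\chi_X(\xi,w_0)\,w_j$ as a linear combination of
monomials $\xi^i\prod_l\partial^{m_l}w_{j_l}$. In each monomial $i\le d$ and
$\sum m_l\le d$, there are at most $d+1$ factors, and every $j_l<j$. Moreover
either $\sum j_l<j$, or $\sum j_l=j$ and at least two of the $j_l$ are positive.
In both cases
\[
\sum_{j_l>0}(2j_l-1)\le2j-2 .
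\]
Choose an effective divisor $\Delta_0$ that bounds the poles of $\xi$, $w_0$ and
$1/\chi_X(\xi,w_0)$, and is so large that $\partial$ maps $H^0(k\Delta_0)$ into
$H^0((k+1)\Delta_0)$ for all $k\ge0$. Put $c=3d+2$. Induction gives
$w_j\in H^0((2j-1)c\Delta_0)$ for $j\ge1$, and we take $\Delta=2c\Delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Fix one infinite point, with $\tau$, $\bF\subset\C((\xi))$ and $\Delta$ as in
Lemma \ref{lem:infinite}. Let $h$ be a large integer, so that
$\dim\cH_h=h\delta+1-g_B$, and put $J=4(h+1)\delta$.

\emph{Step 1: a matrix with minors of small degree.} For $R,S\in\cH_h$, expand
$Rv-S$ in powers of $\tau$. The expansion starts at order $-(h+1)\delta$ or
later. The coefficients of $\tau^j$ with $j<J$ are linear in $(R,S)$. They lie in
$\C[[\xi]]$ and in $H^0(\Sigma,5(h+1)\delta\Delta)$. Let $\mathsf M$ be the
matrix of these linear forms. It has $2\dim\cH_h$ columns. Each maximal minor of
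$\mathsf M$ is a function on $\Sigma$ with at most $C_1h^2$ poles, where $C_1$
is independent of $h$. A nonzero maximal minor therefore has order at most
$C_1h^2$ in $\xi$.

\emph{Step 2: the minors vanish.} Put $T=C_2h$, where $C_2>2C_1/\delta$ is a
fixed integer. Now let $R$ and $S$ range over $\cH_h[\xi]/(\xi^T)$, and consider
the $\C$-linear map
\[
(R,S)\longmapsto R\,\partial A-S\,A=A\,(Rv-S)\ \in\ K[\xi]/(\xi^T).
\]
Take a nonzero element of the image and look at its first nonzero coefficient.
By the first expression and Lemma \ref{lem:finite}, its poles at finite points
are bounded by $E_T$. By the second expression and Lemma \ref{lem:infinite},
applied at each infinite point, its poles at infinite points are bounded by those
of $\nu^{h+1}$. Filtering by the order in $\xi$, we see that the image has
dimension at most $T(\deg E_T+(h+1)\delta+1)$.

The source has dimension $2T(h\delta+1-g_B)$, and $\deg E_T=o(h)$. So for large
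$h$ the kernel has dimension at least $Th\delta/2>C_1h^2$. This kernel is
annihilated by $\mathsf M$ modulo $\xi^T$. For a square matrix over $\C[[\xi]]$,
the dimension of the kernel modulo $\xi^T$ is at most the order of the
determinant, by the Smith normal form. By Step 1, all maximal minors of
$\mathsf M$ vanish.

\emph{Step 3: the approximants stabilize.} By Step 2, for each large $h$ there
are $R_h,S_h\in\cH_h\otimes\bF$, not both zero, such that
\[
\ord_\tau(R_hv-S_h)\ge4(h+1)\delta .
\]
A nonzero element of $\cH_h\otimes\bF$ has $|\ord_\tau|\le h\delta$. In
particular $R_h\ne0$. The element
\[
R_hS_{h+1}-R_{h+1}S_h=R_{h+1}(R_hv-S_h)-R_h(R_{h+1}v-S_{h+1})
\]
of $\cH_{2h+1}\otimes\bF$ has order at least $3(h+1)\delta$, so it is zero. Thus
$S_h/R_h$ is independent of $h$. It agrees with $v$ to order at least $3h\delta$
for every large $h$. Hence $R_hv=S_h$ in $\C[[\tau,\xi]][1/\tau\xi]$, and
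therefore in $K((\xi))$. Since $R_h$ and $S_h$ are algebraic over $K(\xi)$, so is
$v$.
\end{proof}

\section{PROOF OF THEOREM \ref{thm:main}}\label{sec:main}

Assume that $L$ is irreducible. We work over $\kk$, which as a field is
isomorphic to $\C$. A \emph{connection} on a curve is a finite-dimensional
vector space over its function field, with a compatible derivation. Two
equations are equivalent exactly when their connections are isomorphic.

Let $\cW$ be the Weyl algebra. An irreducible connection $V$ on the line contains
a unique simple $\cW$-submodule, its middle extension, and this lies in every
nonzero $\cW$-submodule of $V$. The \emph{Fourier transform} $\hat V$ is the
connection spanned by the Fourier transform of this submodule. For
$\lambda\notin\Z$, the \emph{middle convolution} of $V$ with $x^\lambda$ is the
connection whose Fourier transform is $\xi^{-\lambda-1}\otimes\hat V$. We use the
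following known facts; see \cite[\S\S2.8--2.10, 3.3]{Ka}, \cite[\S3]{Ar1} and
\cite{Ar2}.

\begin{prop}\label{prop:katz}
Let $u\colon C\to\bP^1$ be a finite map from a smooth projective curve of genus
$g_C$. Let $\cL$ be a rank-one connection on $C$ such that $V=u_*\cL$ is
irreducible. Let $V'$ be either the inverse Fourier transform of $V$ or, if $V$ is
regular singular, its middle convolution with $x^\lambda$. Suppose that $V'$ has
rank at least two. For generic $x$, put $\cL_x=\cL\otimes e^{xu}$ in the first
case and $\cL_x=\cL\otimes(x-u)^\lambda$ in the second.
\begin{itemize}
\item[(i)] The rank of $V'$ is $2g_C-2+\sum_{\mathfrak p}(1+\irr_{\mathfrak
p}\cL_x)$. The sum is over the non-apparent singular points of $\cL_x$, and
$\irr$ denotes irregularity.
\item[(ii)] Middle convolution is invertible and preserves regular
singularities. If $V$ has an exponent $\epsilon\notin\Z$ at a finite point, then
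its convolution has there an exponent in $\epsilon+\lambda+\Z$.
\end{itemize}
\end{prop}

\noindent Part (i) is the Euler--Poincar\'e formula for the middle cohomology of
$\cL_x$, which is the generic fibre of $V'$.

\subsection*{An integral representation}
Suppose that a base point has been moved to $\infty$, and let $M$ be the
connection spanned by $Y$ and $Y'$. It is the connection of $L$. In the irregular
case, rescale $\xi$ so that $\Theta=1$. In the regular case, put
$\lambda=\nu-\theta$. Define
\[
\cT\Bigl(\sum_k\varphi_k\xi^k\Bigr)=\sum_k
\frac{\fall\nu k\,\varphi_k}{\Theta(1)\cdots\Theta(k)}\,x^{\nu-k},
\]
so that $Y=\cT A$.

By Theorem \ref{thm:alg}, $\bE=\kk(\xi,v)\subset\kk((\xi))$ is the function
field of a curve $C$. Let $\rho$ be the degree of $\xi$ on $C$, and let $o\in C$
be the point given by the embedding in $\kk((\xi))$. In the irregular case let
$V=\bE\,\xi^{-\nu-1}A$, a connection in the variable $u=\xi$. In the regular case
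let $V=\bE\,\xi^{1-\theta}A$, a connection in the variable $u=1/\xi$.

\begin{lem}\label{lem:irreducible}
The connection $V$ is irreducible.
\end{lem}
\begin{proof}
Let $v_1=v,\dots,v_\rho$ be the conjugates of $v$, regarded as Puiseux series in
$\xi$. Each $A_i=\exp\int v_i\,d\xi/\xi$ solves \eqref{eq:hatL}. The only
solutions of that equation with a rational exponent at $0$ are the multiples of
$A$. So for $i>1$ the exponent of $A_i$ lies in $\nu+\Z$, and $A_i/A$ is
transcendental over $\kk(\xi)$. By conjugation, $A_i/A_j$ is transcendental
whenever $i\neq j$. Over the Galois closure of $\bE$, the connection $V$ is
therefore a sum of pairwise non-isomorphic connections of rank one. The Galois
group permutes them transitively, so $V$ is irreducible.
\end{proof}

\begin{lem}\label{lem:transform}
In the irregular case, $M$ is the inverse Fourier transform of $V$. In the
regular case, $M$ is the middle convolution of $V$ with $x^\lambda$ if
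$\lambda\notin\Z$, and $M\cong V$ if $\lambda\in\Z$. In all cases, for every
nonzero $\phi\in\bE$ that is regular at $o$, the connection generated by
$\cT(\phi A)$ contains $M$.
\end{lem}
\begin{proof}
For $\alpha\notin\Z$, define a bijection
\[
\cF\colon x^\alpha\kk((1/x))\to\xi^{-\alpha-1}\kk((\xi)),\qquad
x^{\alpha-k}\mapsto\xi^{k-\alpha-1}/\fall\alpha k .
\]
Here $\fall\alpha k$ is extended to negative $k$ by
$\fall\alpha{k+1}=(\alpha-k)\fall\alpha k$. This map turns $D$ into $\xi$ and
$x$ into $-d/d\xi$, so it realizes the Fourier transform.

For a series $F$ in either space, the irreducible subconnections of the
connection generated by $F$ correspond to the simple submodules of $\cW F$.
Hence $\cF$ matches the irreducible subconnections belonging to $F$ with those
belonging to $\cF F$. By the definition of $\cT$,
\[
\cF\,\cT\Phi=\xi^{-\nu-1}\Phi\qquad\text{or}\qquad
\cF\,\cT\Phi=\xi^{-\lambda-1}\,\cF\bigl(x^{\theta-1}\Phi(1/x)\bigr)
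\]
in the irregular and the regular case respectively.

Take $\Phi=\phi A$. By Lemma \ref{lem:irreducible}, the series
$\xi^{-\nu-1}\Phi$, respectively $x^{\theta-1}\Phi(1/x)$, generates $V$. So the
connection generated by $\cT(\phi A)$ has exactly one irreducible subconnection.
It is the stated transform of $V$, and it does not depend on $\phi$. For
$\phi=1$ it is $M$.
\end{proof}

\subsection*{Choice of the base point}
If $L$ has an irregular point, then by Lemma \ref{lem:types} that point is a base
point, and we use it.

Otherwise $L$ is Fuchsian, and we claim that there is a base point with
$\lambda\notin\Z$. Sum the exponent differences $\theta$ over the points of type
(a). By \eqref{eq:fuchs}, the sum is congruent modulo $\Z$ to $\nu+\frac12$ if
there is a point of type (b), and to $2\nu$ if there is none. In the first case
some $\theta$ lies outside $\Z\cup(\nu+\Z)$, as required. In the second case
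some $\theta$ lies outside $\Z$, so there is a base point. If it has
$\lambda\in\Z$, then $M\cong V$ is a direct image under a double cover. At a
branch point of this cover the exponents differ by half an odd integer. That
point is a base point with $\lambda\notin\Z$, and the claim is proved.

In the Fuchsian case, $V$ is now regular singular by Proposition
\ref{prop:katz}(ii). In both cases, the connection $\cL_x$ of Proposition
\ref{prop:katz} is generated by
\[
\kappa(x\xi)\,\xi^{-\nu}A,\qquad\text{where}\quad
\kappa(s)=e^s\quad\text{or}\quad\kappa(s)=(1-s)^\lambda .
\]
Since $M$ has rank two,
\begin{equation}\label{eq:count}
\sum_{\mathfrak p}(1+\irr_{\mathfrak p}\cL_x)=4-2g_C .
\end{equation}
The point $o$ contributes $1$ to this sum.

\subsection*{The irregular case}
A pole of $\xi$ of order $k$ contributes at least $1+k$ to \eqref{eq:count}. It
follows that $g_C=0$, that $\xi$ has a single pole, and that $\rho\le2$. Choose a
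coordinate $z$ on $C$ with $z=\xi+O(\xi^2)$ at $o$ and $z=\infty$ at the pole.
Then $\xi=z+cz^2$.

There are two possibilities. Either $\rho=1$, the irregularity at $z=\infty$ is
$1$, and there is one further regular singular point. Or the irregularity at
$z=\infty$ is $2$ and there is no further singular point. A rank-one connection
on $\bP^1$ is determined by its local types. Hence there is $\phi\in\bE$, with
$\phi(o)=1$, such that
\begin{equation}\label{eq:G}
\kappa(x\xi)\,\xi^{-\nu-1}\phi A\,d\xi=G\,z^{-\nu-1}dz ,
\end{equation}
where
\begin{equation}\label{eq:Girr}
G=e^{\ell z}(1-\sigma z)^{-\beta}\qquad\text{or}\qquad G=e^{\ell z+\sigma z^2}.
\end{equation}
Here $\ell=x+\mathrm{const}$. The coefficient $\sigma$ is constant in the first
formula and has degree at most one in $x$ in the second.

\subsection*{The regular case}
The $\rho$ points where $\xi=1/x$ contribute $1$ each to \eqref{eq:count}. If
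$g_C=1$, this would force $\rho=1$, which is impossible. So $g_C=0$, $\rho\le3$,
and $\cL_x$ has $3-\rho$ further singular points.

Suppose that $\rho=3$. The residue theorem gives $3\lambda-\nu\in\Z$. So, as
functions of $\nu$, $\lambda$ has slope $1/3$ and $\theta$ has slope $2/3$. The
map $u=1/\xi$ has a finite branch point. Since there are no further singular
points, $V$ has an exponent in $\Q\setminus\Z$ there. By Proposition
\ref{prop:katz}(ii), $L$ has there an exponent of slope $1/3$. By Lemma
\ref{lem:types}, this point is a base point whose $\theta$ has slope $1/3$. We
start again with the new base point. For it, $\lambda\notin\Z$, and $\rho=3$ is
impossible because that would require slope $2/3$.

So we may assume that $\rho\le2$. Choose a coordinate $z$ with $z=\xi+O(\xi^2)$
at $o$ and $z=\infty$ at one of the further singular points. Write
$\xi=\psi_1(z)/\psi_0(z)$ in lowest terms, with $\psi_0(0)=1$. Then
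$\kappa(x\xi)=\psi_0^{-\lambda}(\psi_0-x\psi_1)^\lambda$. The connection
generated by $\psi_0^{-\lambda}\xi^{-\nu}A$ can be singular only at $z=0$, at
$z=\infty$ and, when $\rho=1$, at one more point. Hence \eqref{eq:G} holds with
\begin{equation}\label{eq:Greg}
G=(1-\ell z)^\lambda(1-\sigma z)^{-\beta}\qquad\text{or}\qquad
G=(1-\ell z-\sigma z^2)^\lambda ,
\end{equation}
where $\ell$ and $\sigma$ are as in \eqref{eq:Girr}.

\subsection*{Identification of the four families}
Write $\kappa(s)=\sum\kappa_js^j$, and let $N$ be a positive integer. Expanding
the four functions in \eqref{eq:Girr} and \eqref{eq:Greg}, we find that the
coefficient of $z^N$ in $G$ is $\kappa_N$ times (L), (H), (J) and (G)
respectively. Here $\gamma=1+\lambda-N$, and $\sigma$ is multiplied by $-1$, $4$,
$1$ and $-4$ respectively.

Put $\sum_k\varphi_k(N)\xi^k=(\xi/z)^{N-\nu}\phi A$. The $\varphi_k(N)$ are
polynomials in $N$. Multiplying \eqref{eq:G} by $z^{\nu-N}$ and taking the
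residue at $o$, we see that the same coefficient equals
\[
\kappa_N\sum_k\frac{\kappa_{N-k}}{\kappa_N}\,\varphi_k(N)\,x^{N-k}.
\]
The ratio $\kappa_{N-k}/\kappa_N$ is a rational function of $N$. Its value at
$N=\nu$ is $\fall\nu k/(\Theta(1)\cdots\Theta(k))$. Comparing the coefficients of
$x^{N-k}$ gives identities between rational functions of $N$, in which we may put
$N=\nu$. Thus $\cT(\phi A)$ is the expansion at $\infty$ of one of the four
expressions, with $N=\nu$.

This series satisfies a second-order equation, so the connection that it
generates has rank at most two. By Lemma \ref{lem:transform}, that connection
contains $M$, and so it equals $M$. Hence $Ly=0$ is equivalent to the equation of
the expression.

It remains to move the base point back. This shifts $\nu$ by an integer and
multiplies the solutions by an integer power of $x-a$. It also replaces $\ell$
and $\sigma$ by their projective transforms as forms of degree $1$ and of degree
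$1$ or $2$. The four families are preserved by these operations. This proves
Theorem \ref{thm:main}. \qed

\section{PROOF OF THEOREM \ref{thm:heine}}\label{sec:heine}

Let $q_1=0$. The Wronskian $W=\exp(-\int q_0/p)$ does not depend on $\nu$.
Neither does the sum of the exponents at a finite regular point. So no point is
of type (b).

Suppose that a point $a$ is of type (c). Its second exponent, if there is one,
has slope $-1$. For large $n$, every solution that is holomorphic at $a$ is
therefore a multiple of $(x-a)^{n-e}\pi(x)$. The theorem then holds with
$P_n=(x-a)^n$, $f=\pi$ and $g=0$.

Otherwise all points are of type (a), and we claim that $L$ is irreducible. If
not, there is a solution $y$ with $y'/y\in\kk(x)$. At a finite point, the residue
of $y'/y$ is either an exponent or, at an irregular point, congruent modulo $\Z$
to the residue of $W'/W$. In both cases it is a complex constant. At $\infty$
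the two formal solutions have residues $\pm\nu+\mathrm{const}$. This contradicts
the residue theorem.

So $Ly=0$ is equivalent to one of the four equations of Theorem \ref{thm:main}.
The argument $\sigma/\ell$ or $\sigma/\ell^2$ is not constant, because $L$ is
irreducible. Up to factors in $\kk(x)$, the four Wronskians are
\begin{align*}
&\text{(J)}\ \ \ell^{N+\beta}\sigma^{-\gamma}(\ell-\sigma)^{N+\gamma-\beta},
&&\text{(L)}\ \ \ell^{N+\beta}\sigma^{N-\beta}e^{-\ell/\sigma},\\
&\text{(G)}\ \ \sigma^{-\gamma}(\ell^2-\sigma)^{N+\gamma-1/2},
&&\text{(H)}\ \ \sigma^{N-1/2}e^{-\ell^2/\sigma}.
\end{align*}
The relevant one agrees with $W$ up to such a factor. In particular its exponents
at finite points, and the non-constant part of its exponential factor, do not
depend on $\nu$. We go through the four cases.

\begin{itemize}
\item In (J) the three exponents add up to $2N$. So one of $\ell$, $\sigma$,
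$\ell-\sigma$ is constant, and the equation is Jacobi's.
\item In (L) the two exponents add up to $2N$. So $\sigma$ or $\ell$ is
constant, and the equation is Laguerre's or that of the Bessel polynomials.
\item In (H) $\sigma$ must be constant, and the equation is Hermite's.
\item In (G), a common zero of $\sigma$ and $\ell^2-\sigma$ would be a simple
zero of both, with the non-constant exponent $N-\frac12$. So there is none. Since
$\gamma$ and $N+\gamma$ are not both constant, one of $\sigma$ and
$\ell^2-\sigma$ is constant. The equation is then Gegenbauer's, a case of
Jacobi's.
\end{itemize}
The finite singular points of this classical equation are not apparent, by
irreducibility, so they are zeros of $p$. Together with the comparison of
Wronskians, this shows that its affine variable and its parameters can be taken
independent of $\nu$.

The equivalence and its inverse specialize at all but finitely many points of
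$Z$. So for large $n$, a polynomial solution is the image of a rational solution
of the classical equation with $N=n-e$. That equation has the solution
$P_{n-e}$, and for large $n$ it still has a non-apparent singular point. Its
rational solutions are therefore the multiples of $P_{n-e}$. This proves
Theorem \ref{thm:heine}. \qed

\begin{proof}[Proof of Corollary \ref{cor:heine}]
The exponents at $a_j$ are $0$ and $1-\alpha_j$, so type (c) does not occur. If
there is a Bochner curve, then $Ly=0$ is equivalent to a classical equation,
which has at most two finite singular points. At the other $a_j$ the monodromy is
trivial, so $\alpha_j\in\Z$.

Conversely, let $k_j=1-\alpha_j$ be a positive integer for $j=3,\dots,m+2$. Take
$p$ monic, and let $r$ have degree $m$ and leading coefficient
$-\nu(\nu-1+\sum\alpha_j)$. The $m$ values $r(a_j)$, $j\ge3$, are coordinates on
the space of such $r$. The absence of logarithms at $a_j$ is one polynomial
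condition, whose term of highest degree is a nonzero multiple of $r(a_j)^{k_j}$.
By B\'ezout's theorem, these $m$ conditions have a solution that is algebraic
over $\C(\nu)$. It defines a curve $Z$.

The generic equation of $Z$ is irreducible, by the residue argument above. Its
only non-apparent singular points are $a_1$, $a_2$ and $\infty$. An irreducible
Fuchsian equation of order two with three such points is determined up to
equivalence by its exponents modulo $\Z$. So this one is equivalent to Jacobi's
equation with parameters $\alpha_1-1$, $\alpha_2-1$ and degree $\nu$. Hence it has
a nonzero rational solution for all large integers $n$.

This solution has no pole. Indeed, a negative integer exponent can occur only at
$a_1$ or $a_2$. That point is then logarithmic, and the meromorphic solution has
the larger exponent $0$. Finally, the degree of the solution is $n$ or
$1-n-\sum\alpha_j$, so it is $n$ when $n$ is large. Thus $Z$ is a Bochner curve.
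\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar1} D.~Arinkin, Rigid irregular connections on $\bP^1$,
\emph{Compos. Math.} \textbf{146} (2010), 1323--1338.

\bibitem{Ar2} D.~Arinkin, Fourier transform and middle convolution for irregular
$\mathcal D$-modules, arXiv:0808.0699.

\bibitem{Bo} S.~Bochner, \"Uber Sturm--Liouvillesche Polynomsysteme,
\emph{Math. Z.} \textbf{29} (1929), 730--736.

\bibitem{BM} J.~A.~Borrego-Morell, The classification of orthogonal polynomials
on the unit circle satisfying a linear second-order differential equation with
varying polynomial coefficients, arXiv:2611.37189.

\bibitem{Ca} J.~W.~S.~Cassels, An embedding theorem for fields,
\emph{Bull. Austral. Math. Soc.} \textbf{14} (1976), 193--198 and 479--480.

\bibitem{CS} K.~Castillo and B.~Shapiro, The solution of the Bochner--Krall
problem, arXiv:2611.11742.

\bibitem{Dw} B.~Dwork, On the rationality of the zeta function of an algebraic
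variety, \emph{Amer. J. Math.} \textbf{82} (1960), 631--648.

\bibitem{GGM} M.~\'A.~Garc\'ia-Ferrero, D.~G\'omez-Ullate and R.~Milson, A
Bochner type characterization theorem for exceptional orthogonal polynomials,
\emph{J. Math. Anal. Appl.} \textbf{472} (2019), 584--626.

\bibitem{GKM} D.~G\'omez-Ullate, N.~Kamran and R.~Milson, An extension of
Bochner's problem: exceptional invariant subspaces, \emph{J. Approx. Theory}
\textbf{162} (2010), 987--1006.

\bibitem{He} E.~Heine, \emph{Handbuch der Kugelfunctionen}, vol.~1, Reimer,
Berlin, 1878.

\bibitem{Ka} N.~M.~Katz, \emph{Rigid Local Systems}, Ann. of Math. Studies 139,
Princeton University Press, 1996.

\bibitem{LT} Y.~Luo and S.~Tsujimoto, Exceptional Laurent biorthogonal
polynomials through spectral transformations of generalized eigenvalue problems,
arXiv:2212.12429.

\bibitem{OS} S.~Odake and R.~Sasaki, Infinitely many shape invariant potentials
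and new orthogonal polynomials, \emph{Phys. Lett. B} \textbf{679} (2009),
414--417.

\bibitem{Qu} C.~Quesne, Exceptional orthogonal polynomials, exactly solvable
potentials and supersymmetry, \emph{J. Phys. A} \textbf{41} (2008), 392001.

\bibitem{Se} J.-P.~Serre, \emph{Topics in Galois Theory}, Jones and Bartlett,
Boston, 1992.

\bibitem{Sh} B.~Shapiro, Algebro-geometric aspects of Heine--Stieltjes theory,
\emph{J. London Math. Soc.} \textbf{83} (2011), 36--56.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math.
Soc., Providence, 1975.

\end{thebibliography}

\end{document}
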